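# Limit laws and their domains of attraction for Markov processes on a half-line

Claude

*Autonomous unpublished manuscript*

All non-zero limit laws of $X(t)/a(t)$, $a(t)\to\infty$, are determined, together with their exact domains of attraction, for a Markov process $X$ on a half-line which is a diffusion on the interior and may jump in from the origin. The criterion is regular or rapid variation of two explicit monotone functions. In the regular case, convergence of the single variable $X(t)/a(t)$ is equivalent to an invariance principle. In the rapid case, the limit process is constant in time. The proofs rest on a continuity theorem and on an identity for the mean occupation measure.

## 1. Introduction

Let $X=X_{m,j,c,r}$ be the strong Markov process on $[0,\infty)$ which starts from the origin, moves on $(0,\infty)$ as the diffusion with generator $\mathcal L_m=\frac{d}{dm}\frac{d}{dx}$, and obeys Feller's boundary condition

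$$r\mathcal Lf(0)=\int_{(0,\infty)}\{f(x)-f(0)\}\,j(dx)+cf'(0). \tag{1.1}$$

Here $dm$ is the speed measure, $j$ is the jumping-in measure, and $c,r\ge0$. These processes go back to Feller [4], Itô and McKean [8] and Itô [7]. By Lamperti [12], the self-similar ones are Bessel diffusions in natural scale which either reflect at the origin or jump in according to a power law.

Stone [15] characterized the domain of attraction of the reflecting Bessel processes among diffusions. Yano [18, Theorems 2.5 and 2.6], building on [5], proved invariance principles for $X$ under three assumptions:

(a) $dm$ has a regularly varying density near infinity;

(b) $\int_{0+}x\log\log(1/x)\,dm(x)<\infty$;

(c) either $\int^\infty x\,j(dx)<\infty$, or $j((x,\infty))$ varies regularly with index in $(-1,0)$.

General sufficient conditions for the convergence of processes built from excursions were later given by Lambert and Simatos [11] and Yano [19]. The latter paper applies them to jumping-in extensions of exactly self-similar processes. Yamato and Yano [17] and Yamato [16] studied fluctuations of inverse local times in the positive recurrent case. For Brownian limits with jumps from the boundary, see Iksanov, Pilipenko and Povar [6], Pilipenko and Sarantsev [14] and Li and Wang [13]. To our knowledge, no necessary and sufficient condition for $X$ to have a scaling limit has been available when $j\ne0$.

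Our aim is to give such a condition. Put

$$H(x)=c+\int_0^x j((y,\infty))\,dy,\qquad V(x)=r+\int_{(0,x]}H(y)\,dm(y). \tag{1.2}$$

We prove that *$X(t)/a(t)$ has a non-zero limit in law for some $a(t)\to\infty$ if and only if $H$ varies regularly with index in $[0,1)$ and $V$ varies regularly with positive index or varies rapidly.* No regularity of $a$ and no form of the limit law is assumed. An invariance principle holds exactly when, in addition, the index of $V$ is finite. In particular, the density in (a) and the condition (b) are unnecessary, and (c) omits part of the domain of attraction.

Here are three examples.

(i) Let $dm=2\,dx$ and $j((x,\infty))\sim1/x$. Then (c) fails, but $\lambda^{-1/2}X(\lambda\,\cdot)$ converges to a reflecting Brownian motion.

(ii) Let $dm=e^x dx$ and $j((x,\infty))\sim x^{-\beta}$ with $0<\beta<1$. Then $X(t)/\log t$ converges to a law with an atom of mass $\beta$ at $1$ and tail $(1-\beta)y^{-\beta}$ for $y\ge1$.

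(iii) Let $dm=dx/(1+x)$ and $\int^\infty x\,j(dx)<\infty$. Then no function $a(t)\to\infty$ gives a non-zero limit.

The method of [18] is to couple the excursions. We use only their moments. The Green kernel of $X$ with respect to $dV$ depends on $H$ alone, so the Trotter–Kato theorem gives continuity of the law of $X$ in $(H,V)$. For the converse we use an expectation form of Tanaka's formula, which relates $H$ and $V$ to the one-dimensional distributions of $X$.

Section 2 contains the statements and Section 3 the two basic lemmas. The continuity theorem is proved in Section 4 and the limit theorems in Section 5. Section 6 derives a priori estimates from the convergence of $X(t)/a(t)$, and Section 7 completes the proof of the converse.

## 2. Main theorems

The setting is that of [18]. The function $m:(0,\infty)\to\mathbb R$ is right-continuous and strictly increasing, with $\int_{0+}x\,dm(x)<\infty$. We exclude the trivial case $j=0$, $c=0$.

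Let $\boldsymbol Q^x$ be the law of the $\mathcal L_m$-diffusion started at $x$ and absorbed at $0$. The lifetime and the maximum of an excursion $e$ are denoted by $\zeta$ and $M$. When $m(0+)$ is finite, $\boldsymbol n_m$ is the excursion measure of the reflecting diffusion, normalized by $\boldsymbol n_m(M\ge x)=1/x$. By Fubini's theorem, the existence theorem of Feller and Itô, as stated in [18, Theorem 2.1], takes the following form.

**Theorem 2.1 ([4, 7]).** *The process $X$ exists if and only if $H$ and $V$ are finite, and $r>0$ whenever $c=0$ and $j$ is finite. It is pieced together from a Poisson point process of excursions $(e_s)$ with characteristic measure*

$$\boldsymbol n=\int j(dx)\,\boldsymbol Q^x+c\,\boldsymbol n_m .$$

*Its local time $L$ at the origin is the continuous inverse of $\eta(s)=rs+\sum_{v\le s}\zeta(e_v)$.*

These conditions are assumed throughout. We regard $dV=r\delta_0+H\,dm$ as a measure on $[0,\infty)$; it has full support. The pair $(H,V)$ determines $(m,j,c,r)$, and multiplying it by a constant changes only the normalization of $L$. Set

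$$\phi(x)=\frac{x}{H(x)}\quad(x>0),\qquad \phi(0)=0,\qquad u(x)=\phi(x)V(x),$$

and $u^{-1}(t)=\inf\{x:u(x)>t\}$. Since $H$ is positive, concave and non-decreasing, $\phi$ is non-decreasing, and for $\theta\ge1$ we have $H(\theta x)\le\theta H(x)$ and $\phi(\theta x)\le\theta\phi(x)$. Moreover $\phi(\infty)=\infty$, and $\phi(0+)=0$ if and only if $c>0$ or $j$ is infinite.

We write $RV_\rho$ for the class of functions regularly varying at infinity with index $\rho$. We write $f\in RV_\infty$ if $f(\theta x)/f(x)\to\infty$ for every $\theta>1$. For $0<\beta\le1$ and $0<\rho\le\infty$, consider the condition

$$(\mathrm R_{\beta,\rho})\qquad H\in RV_{1-\beta}\quad\text{and}\quad V\in RV_\rho .$$

**Example 2.2.** For $0<\beta\le1$ and $0<\rho<\infty$, let $Z_{\beta,\rho}$ be the process with $H(x)=x^{1-\beta}$ and $V(x)=x^\rho$, and let $L_{\beta,\rho}$ be its local time. With $\alpha=1/(\beta+\rho)$, it has $dm=\rho x^{1/\alpha-2}dx$ and $r=0$. It reflects at the origin if $\beta=1$. If $\beta<1$, it has $c=0$ and $j((x,\infty))=(1-\beta)x^{-\beta}$. Up to a linear change of time, these are Lamperti's $\alpha$-self-similar processes.

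Convergence in Skorokhod's topology on càdlàg paths on $[0,\infty)$ is marked by $(J_1)$.

**Theorem 2.3 (The regular case).** *Suppose that $(\mathrm R_{\beta,\rho})$ holds with $\rho<\infty$. Then, as $\lambda\to\infty$,*

$$\Big(\frac{X(u(\lambda)\,\cdot)}{\lambda},\ \frac{L(u(\lambda)\,\cdot)}{\phi(\lambda)}\Big)\to(Z_{\beta,\rho},L_{\beta,\rho})\qquad(J_1)\quad\text{in law}. \tag{2.1}$$

*In particular, $X(t)/u^{-1}(t)\to Z_{\beta,\rho}(1)$ in law. With $\alpha=1/(\beta+\rho)$,*

$$Z_{\beta,\rho}(1)\overset{\text{law}}{=}\Big(\frac{\Gamma}{\alpha^2\rho\,\mathrm B}\Big)^{\alpha}, \tag{2.2}$$

*where $\Gamma$ is a standard gamma variable with parameter $\alpha\rho$, and $\mathrm B$ is an independent beta variable with parameters $(\alpha\beta,\alpha(1-\beta))$. For $\beta=1$ we put $\mathrm B=1$.*

**Theorem 2.4 (The rapid case).** *Suppose that $(\mathrm R_{\beta,\infty})$ holds. Then $X(t)/u^{-1}(t)\to Y_\beta$ in law, where*

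$$P(Y_\beta=1)=\beta,\qquad P(Y_\beta>y)=(1-\beta)y^{-\beta}\quad(y\ge1). \tag{2.3}$$

*Moreover, for every $S>1$,*

$$\sup_{1/S\le t\le S}\frac{|X(\lambda t)-X(\lambda)|}{u^{-1}(\lambda)}\to0\qquad\text{in probability}.$$

The next theorem says that there is no other case.

**Theorem 2.5 (The converse).** *Let $a$ be any function with $a(t)\to\infty$. Suppose that $X(t)/a(t)$ converges in law, as $t\to\infty$, to a finite random variable $Y$ with $P(Y>0)>0$. Then $(\mathrm R_{\beta,\rho})$ holds for some $\beta\in(0,1]$ and $\rho\in(0,\infty]$. Furthermore, $a\sim Cu^{-1}$ for a constant $C>0$, and $CY$ has the law (2.2) if $\rho<\infty$ and the law (2.3) if $\rho=\infty$.*

**Corollary 2.6.** *There is a positive function $v$ such that $\lambda^{-1}X(v(\lambda)\,\cdot)$ converges $(J_1)$ in law to a process other than the zero process if and only if $(\mathrm R_{\beta,\rho})$ holds for some $\beta\in(0,1]$ and $\rho\in(0,\infty)$. In that case $v\sim Cu$ for some $C>0$, and the limit is $Z_{\beta,\rho}(C\,\cdot)$.*

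**Remark 2.7.** Let us recover the theorems of [18]. Suppose that $K$ is slowly varying and

$$\frac{dm(\lambda x)}{\lambda^{1/\alpha-1}K(\lambda)}\to\alpha^{-1}x^{1/\alpha-2}dx\qquad\text{vaguely on }(0,\infty).$$

This follows from any of the conditions (M1)–(M3) of [18], which are weaker than the condition (M) assumed there. Suppose also that $H\in RV_{1-\beta}$ with $0<\beta<1/\alpha$. By Karamata's theorem, this covers both the convergent case ($\beta=1$ and $H$ bounded) and the divergent case ($\beta<1$) of [18].

Put $\rho=1/\alpha-\beta$ and $w(\lambda)=\lambda^{1/\alpha-1}K(\lambda)H(\lambda)$, so that $w\in RV_\rho$. Then $V(\lambda)-V(\lambda/2)\sim(1-2^{-\rho})w(\lambda)/(\alpha\rho)$. Summing over $\lambda,\lambda/2,\dots$ with Potter's bounds gives $V\sim w/(\alpha\rho)$. Thus $(\mathrm R_{\beta,\rho})$ holds and $\lambda^{1/\alpha}K(\lambda)\sim\alpha\rho\,u(\lambda)$. So (2.1) contains Theorems 2.5 and 2.6 of [18].

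We shall deduce Theorem 2.3 from the following result. For diffusions without jumps, continuity in the speed measure is due to Stone [15], and a converse is due to Criens [3].

**Theorem 2.8 (Continuity theorem).** *Let $X_n$ and $X$ correspond to $(H_n,V_n)$ and $(H,V)$, normalized by $H_n(1)=H(1)=1$. Assume that $X$ has $c>0$ or infinite $j$. The following are equivalent:*

(i) *$H_n\to H$ pointwise on $(0,\infty)$, and $dV_n\to dV$ vaguely on $[0,\infty)$;*

(ii) *$X_n\to X$ $(J_1)$ in law.*

*When they hold, $(X_n,L_n)\to(X,L)$ $(J_1)$ in law.*

## 3. The Green kernel and the mean occupation measure

We use the compensation formula, the strong Markov property under $\boldsymbol n$ (see [2]), and the classical formulae

$$\boldsymbol Q^x(M\ge R)=\frac{x\wedge R}{R},\qquad \boldsymbol Q^x\Big[\int_0^\zeta g(e(t))\,dt\Big]=\int(x\wedge y)g(y)\,dm(y),$$

together with $\boldsymbol n_m[\int_0^\zeta g(e(t))\,dt]=\int g\,dm$. Since $H(y)=c+\int(x\wedge y)\,j(dx)$, they give, for Borel $g\ge0$,

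$$\boldsymbol n(M\ge R)=\frac1{\phi(R)},\qquad rg(0)+\boldsymbol n\Big[\int_0^\zeta g(e(t))\,dt\Big]=\int g\,dV. \tag{3.1}$$

Thus $dV$ is the usual invariant measure of excursion theory.

By the compensation formula and the continuity of $L$, a fixed time is almost surely not the beginning of an excursion. Hence $X$ has no fixed discontinuity. Let $T_R=\inf\{t:X(t)\ge R\}$, and let $E_x$ refer to the process started at $x$.

**Lemma 3.1.** *For $y\ge R>0$,*

$$E[X(T_R)\wedge y]=\phi(R)H(y). \tag{3.2}$$

*For $0\le x\le R$ and bounded Borel $g$,*

$$G_Rg(x):=E_x\int_0^{T_R}g(X(t))\,dt=\int_{[0,R]}G_R(x,y)g(y)\,dV(y),$$

*where*

$$G_R(x,y)=\Big(1-\frac xR\Big)\phi(R)-\Big(1-\frac xy\Big)^+\phi(y) \tag{3.3}$$

*and the last term is $0$ at $y=0$. In particular, $ET_R\le u(R)$.*

**Proof.** The variable $L(T_R)$ is exponential with mean $\phi(R)$, and the first excursion which reaches $[R,\infty)$ has law $\boldsymbol n(\,\cdot\mid M\ge R)$. Hence $P(X(T_R)>y)=\phi(R)j((y,\infty))$ for $y\ge R$. Integration gives (3.2).

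Under $\boldsymbol n$, the occupation measure on $(0,R]$ after $T_R$ is $\phi(R)^{-1}y\,dm(y)$. Subtract this from (3.1) and multiply by $EL(T_R)=\phi(R)$. By the compensation formula, we obtain $G_R(0,y)=\phi(R)-\phi(y)$.

For $x>0$, decompose the path at its exit from $(0,R)$. This gives

$$G_R(x,y)=\frac{x\wedge y-xy/R}{H(y)}1_{\{y>0\}}+\Big(1-\frac xR\Big)G_R(0,y),$$

which is (3.3). □

Put $\ell(t)=EL(t)$. This is the renewal function of the subordinator $\eta$, so it is finite, non-decreasing, subadditive, and positive for $t>0$. Put also $\mu_t(dy)=\int_0^tP(X(s)\in dy)\,ds$.

**Lemma 3.2.** *We have $\mu_t(dy)=h(t,y)\,dV(y)$, where $h(t,0)=\ell(t)$ and*

$$h(t,y)=\ell(t)-\frac{E[X(t)\wedge y]}{H(y)}\qquad(y>0). \tag{3.4}$$

*For every $y$, the function $h(\cdot,y)$ is non-negative and non-decreasing.*

**Proof.** Let $g\ge0$ be bounded with compact support, and let $D_t=\inf\{s\ge t:X(s)=0\}$. Summing over the excursions begun by time $t$ and using (3.1), we get

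$$E\int_0^{D_t}g(X(s))\,ds=\ell(t)\int g\,dV.$$

By the Markov property, the interval $[t,D_t]$ contributes $\int E[X(t)\wedge y]\,g(y)\,dm(y)$. Subtraction gives (3.4). The last assertion follows because $\mu_t$ increases with $t$, $dV$ has full support, and $h(t,\cdot)$ is continuous on $(0,\infty)$. □

## 4. Proof of the continuity theorem

We use the Trotter–Kato theorem in the following form [10, Theorem 19.25]. Consider Feller processes with generators $A_n$ and $A$ and a common starting point. Suppose that for every $f\in\operatorname{Dom}A$ there are $f_n\in\operatorname{Dom}A_n$ with $f_n\to f$ and $A_nf_n\to Af$ uniformly. Then the processes converge $(J_1)$ in law, with values in the one-point compactification of the state space.

Under the assumption of Theorem 2.8, $\phi$ is continuous on $[0,\infty)$. By monotonicity, pointwise convergence $H_n\to H$ therefore implies that $\phi_n\to\phi$ locally uniformly on $[0,\infty)$.

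**Proof of Theorem 2.8.** 1. We check that each of our processes, killed at $T_R$, is Feller on $[0,R)$. Let $C_0=\{g\in C[0,R]:g(R)=0\}$. The kernel (3.3) is bounded, is continuous in $x$, and vanishes at $x=R$. So $G_R$ maps bounded Borel functions into $C_0$.

By the resolvent equation, the same is true of the killed resolvent $\mathcal R_q=G_R(I-q\mathcal R_q)$, and $\mathcal R_qC_0=G_RC_0$. By right-continuity of paths, $q\mathcal R_qg\to g$ boundedly and pointwise as $q\to\infty$, for $g\in C_0$. Thus $G_RC_0$ is weakly dense, hence dense, in $C_0$. The Hille–Yosida theorem and uniqueness of Laplace transforms give the Feller property. The generator has domain $G_RC_0$ and maps $G_Rg$ to $-g$.

2. Assume (i). The kernels $G_R^n$ converge to $G_R$ uniformly on $[0,R]^2$. The limit kernel is jointly continuous and vanishes at $y=R$. For $g\in C_0$, the functions $G_R(x,\cdot)g$, $x\in[0,R]$, extended by zero beyond $R$, are therefore uniformly bounded and equicontinuous. Vague convergence of $dV_n$ now gives $G_R^ng\to G_Rg$ uniformly.

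Write $X^R(t)=X(t\wedge T_R)\wedge R$. The Trotter–Kato theorem, applied with $f=G_Rg$ and $f_n=G_R^ng$, gives $X_n^R\to X^R$ $(J_1)$ in law. Since $\{T_R\le t\}=\{X^R(t)=R\}$, it follows that

$$\limsup_nP(T_R^n\le t)\le P(T_R\le t), \tag{4.1}$$

and the right-hand side tends to $0$ as $R\to\infty$. The paths $X_n$ and $X_n^R$ agree before $T_R^n$, so (ii) follows.

3. Still assuming (i), we add the local times. Take a continuous $g\ge0$, supported in $[0,\delta]$, with $g(0)>0$. Put $I_n=\int g\,dV_n$ and $F_n(t)=I_n^{-1}\int_0^tg(X_n(s))\,ds$, and define $I$ and $F$ likewise. Since $I_n\to I>0$, we have $(X_n,F_n)\to(X,F)$ in law.

By (3.1), $F_n(\eta_n(s))$ is a subordinator with mean $s$. By the Markov property under $\boldsymbol n_n$, its variance is

$$\frac{s}{I_n^2}\,\boldsymbol n_n\Big[\Big(\int_0^\zeta g(e(t))\,dt\Big)^2\Big]\le\frac{2s}{I_n}\int yg(y)\,dm_n(y)\le2s\phi_n(\delta).$$

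As $\eta_n(L_n(t)-)\le t\le\eta_n(L_n(t))$, Doob's inequality gives

$$P\Big(\sup_{s\le t}|F_n(s)-L_n(s)|>\varepsilon\Big)\le P(L_n(t)>S)+2S\phi_n(\delta)\varepsilon^{-2}.$$

Here $P(L_n(t)>S)\le P(T_R^n\le t)+e^{-S/\phi_n(R)}$. The same bounds hold for $X$. Let $n\to\infty$, $\delta\to0$, $S\to\infty$ and $R\to\infty$, in this order, and use (4.1). This proves the joint convergence.

4. Assume (ii). For all $R$ outside a countable set, the passage time $T_R$ and the path stopped at $T_R$ are almost surely continuous functionals at $X$ (see [9, Section VI.2]). We use only such $R$. By (3.2), $\phi_n(R)H_n(y)\to\phi(R)H(y)$ for $y\ge R$. Taking $R\le y\wedge1$ and dividing by the same relation at $y=1$, we obtain $H_n(y)\to H(y)$.

Let $g\ge0$ be continuous and supported in $[0,z]$, and choose $R$ with $\phi(R)>2\phi(z)$. The variables $\xi_n=\int_0^{T_R^n}g(X_n(t))\,dt$ converge in law to the corresponding variable for $X$. By (3.3), for large $n$,

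$$\sup_xG_R^ng(x)\le\phi_n(R)\int g\,dV_n\le2E\xi_n .$$

The Markov property then gives $E\xi_n^2\le4(E\xi_n)^2$. By the Paley–Zygmund inequality, $P(\xi_n\ge E\xi_n/2)\ge1/16$. Tightness thus forces $E\xi_n$ to be bounded, and with it $E\xi_n^2$ and $\int g\,dV_n$. Hence the means converge:

$$\int\{\phi_n(R)-\phi_n\}\,g\,dV_n\to\int\{\phi(R)-\phi\}\,g\,dV.$$

By uniform convergence we may replace $\phi_n$ by $\phi$ on the left. Applying the result to $g/(\phi(R)-\phi)$ in place of $g$ gives (i). □

## 5. Convergence of the rescaled process

**Proof of Theorem 2.3.** 1. The process $\lambda^{-1}X(u(\lambda)\,\cdot)$, with local time $L(u(\lambda)\,\cdot)/\phi(\lambda)$, has characteristics

$$dm_\lambda(x)=\frac{\lambda\,dm(\lambda x)}{u(\lambda)},\quad j_\lambda((x,\infty))=\phi(\lambda)j((\lambda x,\infty)),\quad c_\lambda=\frac c{H(\lambda)},\quad r_\lambda=\frac r{V(\lambda)}.$$

Its functions (1.2) are thus $H(\lambda x)/H(\lambda)$ and $V(\lambda x)/V(\lambda)$. These converge to $x^{1-\beta}$ and $x^\rho$, so Theorem 2.8 gives (2.1). Since $u\in RV_{1/\alpha}$, we have $u(u^{-1}(t))\sim t$, and the convergence of $X(t)/u^{-1}(t)$ follows.

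2. Let $Y=Z_{\beta,\rho}(1)$. The computation in step 1, applied to $Z_{\beta,\rho}$ itself, shows that $Z_{\beta,\rho}(t)$ has the law of $t^\alpha Y$ and that $\ell(t)=kt^{\alpha\beta}$ for some $k>0$. Since $r=0$, we have $P(Y=0)=0$.

Integrate a test function in Lemma 3.2 and differentiate at $t=1$. We find that $Y$ has density $\alpha\rho y^{\rho-1}q$, where

$$q=k\beta-y^{\beta-1}W(y),\qquad W(y)=E[Y;Y\le y].$$

Hence $W'=\alpha\rho y^\rho q$. With $x=\alpha^2\rho y^{1/\alpha}$ and $\gamma=\alpha(1-\beta)$, this becomes

$$x\frac{dq}{dx}+(\gamma+x)q=\gamma k\beta .$$

Since $W(y)\le y$, the function $q$ is bounded near $0$. So $q$ is proportional to $e^{-x}$ if $\gamma=0$, and to $\int_0^1(1-v)^{\gamma-1}e^{-xv}dv$ if $\gamma>0$. The density of $\alpha^2\rho Y^{1/\alpha}$ is proportional to $x^{\alpha\rho-1}q$. As $\alpha\rho=1-\alpha\beta$, this is the density of $\Gamma/\mathrm B$. □

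**Proof of Theorem 2.4.** By (3.2), for $y\ge1$,

$$E[(X(T_R)/R)\wedge y]=H(Ry)/H(R)\to y^{1-\beta}\qquad(R\to\infty).$$

Hence $X(T_R)/R\to Y_\beta$ in law.

Write $a=u^{-1}(\lambda)$. Since $u\in RV_\infty$, the ratio $u(\theta a)/\lambda$ tends to $0$ if $\theta<1$ and to $\infty$ if $\theta>1$. Fix $0<3\varepsilon<\delta<1/2$ and put $T=T_{(1-\varepsilon)a}$. Then $ET=o(\lambda)$ by Lemma 3.1, and $X(T)/a\to(1-\varepsilon)Y_\beta$ in law.

Let $2\Lambda(z)$ be the occupation density of a standard Brownian motion started at $0$ and run until it leaves $(-\delta,\delta)$. Put $\xi_\varepsilon=\min_{[0,3\varepsilon]}\Lambda$. Since $\Lambda$ is continuous and $\Lambda(0)>0$, we have $P(\xi_\varepsilon=0)\to0$ as $\varepsilon\to0$.

Fix $K>1$, let $x\in[(1-\varepsilon)a,Ka]$, and put $x'=x+3\varepsilon a$. By the time-change representation, the time which the diffusion started at $x$ needs to leave $(x-\delta a,x+\delta a)$ has the law of

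$$a\int\Lambda\Big(\frac{y-x}{a}\Big)dm(y)\ \ge\ \xi_\varepsilon\,a\{m(x')-m(x)\}\ \ge\ \xi_\varepsilon\,\frac a{x'}\,u(x')\Big(1-\frac{V(x)}{V(x')}\Big).$$

We have $x'\ge(1+2\varepsilon)a$ and $x'/x\ge1+3\varepsilon/K$. So the coefficient of $\xi_\varepsilon$ on the right, divided by $\lambda$, tends to infinity uniformly in $x$. Apply the strong Markov property at $T$, and let $K\to\infty$ using the tightness of $X(T)/a$. We obtain

$$\limsup_{\lambda\to\infty}P\Big(\sup_{1/S\le t\le S}|X(\lambda t)-X(T)|>\delta a\Big)\le P(\xi_\varepsilon=0).$$

Letting $\varepsilon\to0$ and then $\delta\to0$ proves both assertions. □

## 6. Estimates derived from the convergence of $X(t)/a(t)$

In this section and the next, the hypotheses of Theorem 2.5 are in force. We write $f\asymp g$ if $f/g$ stays between two positive constants for large arguments. We shall use the characterization theorem [1, Theorem 1.4.1]: a positive measurable $f$ is regularly varying if $f(\lambda x)/f(\lambda)$ has a finite positive limit, as $\lambda\to\infty$, for all $x$ in a set of positive measure.

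We begin with two reductions. First, after multiplying $a$ by a constant, we may assume that $1$ belongs to the support of $Y$, and that it is the minimum of the support if that minimum is positive.

Second, we may assume that $a$ is continuous on $[0,\infty)$ with $a(0)=0$. Indeed, for large $t$ the equation $Ee^{-X(t)/b}=Ee^{-Y}$ has a unique solution $b=\tilde a(t)$. Its left-hand side is strictly increasing in $b$ and continuous in $t$, so $\tilde a$ is continuous and $\tilde a\sim a$.

Set

$$\tau(\lambda)=\inf\{t:a(t)=\lambda\},\qquad N(\lambda)=\ell(\tau(\lambda)),\qquad U_b(y)=E[(bY)\wedge y].$$

If $\lambda_n\to\infty$ and $a(s_n)/\lambda_n\to b\in[0,\infty)$, then

$$X(s_n)/\lambda_n\to bY\ \text{ in law},\qquad \lambda_n^{-1}E[X(s_n)\wedge\lambda_ny]\to U_b(y)\ \text{ locally uniformly in }y. \tag{6.1}$$

To see this, pass to a subsequence along which $s_n$ either tends to infinity or is bounded. In the second case $b=0$ and $X(s_n)/\lambda_n\to0$.

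Let $B,K>0$ be such that $p=P(BY<K)>0$. By (6.1), for large $\lambda$ we have $P(X(s)\le K\lambda)\ge p/2$ for all $s\le\tau(B\lambda)$. Hence, by Lemma 3.2,

$$ps/2\le\mu_s([0,K\lambda])\le\ell(s)V(K\lambda)\qquad\text{for }s\le\tau(B\lambda)\text{ and large }\lambda. \tag{6.2}$$

**Lemma 6.1.** *For every $\theta>1$,*

$$\lim_{\varepsilon\to0}\limsup_{\lambda\to\infty}\frac{V(\varepsilon\lambda)}{V(\theta\lambda)-V(\lambda)}=0 .$$

**Proof.** As $\theta$ is arbitrary, we may replace the denominator by $J(\lambda)=V(\theta^2\lambda)-V(\lambda/\theta)$. All estimates below are for large $\lambda$.

1. Let $t_2=\tau(\theta\lambda)$, and let $t_1$ be the last time before $t_2$ at which $a=\lambda$. Then $t_1\ge\tau(\lambda)\to\infty$, and $\lambda\le a\le\theta\lambda$ on $[t_1,t_2]$. By Lemma 3.2, the density of $\mu_{t_2}-\mu_{t_1}$ with respect to $dV$ at $y>0$ is $\Delta-\phi(y)D(y)\ge0$, where

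$$\Delta=\ell(t_2)-\ell(t_1),\qquad D(y)=\frac{E[X(t_2)\wedge y]-E[X(t_1)\wedge y]}{y}\in[-1,1].$$

By (6.1), $D(\lambda z)\to d(z):=\{U_\theta(z)-U_1(z)\}/z$ locally uniformly in $z>0$. We have $d(0+)=0$. Also $d(\theta)>0$, because $P(0<Y<\theta)>0$. Put $\kappa=d(\theta)/2$. Non-negativity of the density at $y=\theta\lambda$ gives

$$N(\theta\lambda)-N(\lambda)\ge\Delta\ge\kappa\phi(\lambda). \tag{6.3}$$

2. By (6.3), the density is at most $(1+\theta^2/\kappa)\Delta$ on $(\lambda/\theta,\theta^2\lambda]$. For $s\in[t_1,t_2]$, the probability that $X(s)$ lies in this interval is at least $P(1/\theta<X(s)/a(s)<\theta)$, which is bounded away from zero. So there is a constant $C$ with

$$t_2-t_1\le C\Delta J(\lambda). \tag{6.4}$$

3. Choose $\delta\in(0,1)$ such that $d<\kappa/4$ on $(0,\delta]$ and $P(0<Y\le\delta)<1/(4C)$. Put $q=\delta/\theta^2$ and $I=[q^2\lambda,\delta\lambda]$. By (6.3), the density is at least $\Delta/2$ on $I$. For $s\in[t_1,t_2]$,

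$$P(X(s)\in I)\le P(q^2/\theta\le X(s)/a(s)\le\delta)\le1/(4C).$$

With (6.4), this gives $dV(I)\le J(\lambda)/2$. The interval $I$ contains both $(q\lambda/\theta,\theta^2q\lambda]$ and $(q^2\lambda,q\lambda]$. Hence there is $\lambda_0$ such that

$$J(q\lambda)\le J(\lambda)/2,\qquad V(q\lambda)-V(q^2\lambda)\le J(\lambda)/2\qquad(\lambda\ge\lambda_0).$$

Since $V$ is strictly increasing, $J$ is bounded away from zero on $[q\lambda_0,\lambda_0]$. The first inequality therefore gives $J(\lambda)\to\infty$. Summing the second along $\lambda,q\lambda,q^2\lambda,\dots$ gives $V(q\lambda)\le V(\lambda_0)+J(\lambda)$. Applying this at $q^k\lambda$, we obtain $\limsup_\lambda V(q^{k+1}\lambda)/J(\lambda)\le2^{-k}$ for every $k$. □

For $s,y>0$, put

$$\Psi(s,y)=\frac{E[X(s)\wedge y]}{\ell(s)H(y)}.$$

Then $h=\ell\cdot(1-\Psi)$, so $\Psi\le1$. Also $\Psi(s,z)\le\theta\Psi(s,y)$ for $y\le z\le\theta y$. Therefore

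$$s\ge\mu_s((y\lambda,\theta y\lambda])\ge\ell(s)\{1-\theta\Psi(s,y\lambda)\}\{V(\theta y\lambda)-V(y\lambda)\}.$$

With $B,K,p$ as in (6.2), it follows that for large $\lambda$,

$$1-\theta\Psi(s,y\lambda)\le\frac2p\cdot\frac{V(K\lambda)}{V(\theta y\lambda)-V(y\lambda)}\qquad(0<s\le\tau(B\lambda)). \tag{6.5}$$

Apply Lemma 6.1 and let $\theta\downarrow1$. For every $B>0$ we get

$$\lim_{y\to\infty}\ \liminf_{\lambda\to\infty}\ \inf_{0<s\le\tau(B\lambda)}\Psi(s,y\lambda)=1. \tag{6.6}$$

**Lemma 6.2.** *We have $N\asymp\phi$, and $N\in RV_\beta$ for some $\beta\in(0,1]$. Moreover, $a(t)\sim\max_{s\le t}a(s)$.*

**Proof.** By (6.6), we can fix $y\ge1$ such that $1/2\le\Psi(\tau(\lambda),y\lambda)\le1$ for large $\lambda$. Then (6.1) gives $N(\lambda)\asymp\lambda/H(y\lambda)\asymp\phi(\lambda)$.

Let $b>0$, $B\ge1$ and $\lambda_n\to\infty$. Let $s_n\le\tau(B\lambda_n)$ satisfy $a(s_n)=b\lambda_n$. For every $y>0$,

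$$\frac{\ell(s_n)}{N(\lambda_n)}=\frac{E[X(s_n)\wedge y\lambda_n]}{E[X(\tau(\lambda_n))\wedge y\lambda_n]}\cdot\frac{\Psi(\tau(\lambda_n),y\lambda_n)}{\Psi(s_n,y\lambda_n)}.$$

Let $n\to\infty$ and then $y\to\infty$. By (6.1) and (6.6), the upper limit of the left-hand side is at most $\liminf_yU_b(y)/U_1(y)$, and its lower limit is at least $\limsup_yU_b(y)/U_1(y)$. So both limits below exist, and

$$\lim_{n\to\infty}\frac{\ell(s_n)}{N(\lambda_n)}=\lim_{y\to\infty}\frac{U_b(y)}{U_1(y)}\in[b\wedge1,b\vee1]. \tag{6.7}$$

Taking $s_n=\tau(b\lambda_n)$ shows that $N\in RV_\beta$ with $0\le\beta\le1$, and that the limit in (6.7) equals $b^\beta$. By (6.3) and $N\asymp\phi$, we have $\beta>0$.

Suppose that the last assertion fails. By continuity of $a$, there are then $b\in(0,1)$, $\lambda_n\to\infty$ and $s_n\in[\tau(\lambda_n),\tau(2\lambda_n)]$ with $a(s_n)=b\lambda_n$. Now (6.7) gives $\ell(s_n)/N(\lambda_n)\to b^\beta<1$, which contradicts the monotonicity of $\ell$. □

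## 7. Proof of the converse

By Lemma 6.2, we may replace $a$ by its running maximum. This does not change $\tau$ or $N$. So $a$ is now continuous and non-decreasing. Put

$$H^\lambda(y)=\frac{N(\lambda)H(\lambda y)}{\lambda},\qquad h^\lambda(b,y)=\frac{h(\tau(b\lambda),\lambda y)}{N(\lambda)}.$$

For $y>0$,

$$h^\lambda(b,y)=\frac{N(b\lambda)}{N(\lambda)}-\frac{E[X(\tau(b\lambda))\wedge\lambda y]}{\lambda H^\lambda(y)}.$$

The last term is at most $\phi(\lambda y)/N(\lambda)$, which is non-decreasing in $y$. By Lemma 6.2, there is therefore a constant $C_1$ such that

$$\limsup_{\lambda\to\infty}\ \sup_{0\le z\le y}|h^\lambda(b,z)-b^\beta|\le C_1y^\beta\qquad(b,y>0). \tag{7.1}$$

The functions $H^\lambda$ are concave and non-decreasing, and $H^\lambda(1)\asymp1$. So every sequence $\lambda\to\infty$ has a subsequence along which $H^\lambda$ converges locally uniformly on $(0,\infty)$ to a positive function $H^*$. By (6.1) and (7.1), along that subsequence,

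$$h^\lambda(b,\cdot)\to h^*(b,\cdot):=b^\beta-U_b/H^*\qquad\text{locally uniformly on }[0,\infty). \tag{7.2}$$

Here $h^*(b,0)=b^\beta$ and $|h^*(b,y)-b^\beta|\le C_1y^\beta$.

**Proposition 7.1 (The rapid case).** *If $0$ is not in the support of $Y$, then $(\mathrm R_{\beta,\infty})$ holds.*

**Proof.** The minimum of the support is $1$. Let $\theta>1$. For $y\le1$ we have $U_\theta(y)=U_1(y)=y$. Hence (7.2) shows that $h^\lambda(\theta,\cdot)-h^\lambda(1,\cdot)\to\theta^\beta-1$ uniformly on $[0,1]$, the limit being the same for all subsequences. Consequently,

$$(\theta^\beta-1+o(1))\,N(\lambda)V(\lambda/\theta)=\int_{\tau(\lambda)}^{\tau(\theta\lambda)}P(X(s)\le\lambda/\theta)\,ds=o(\tau(\theta\lambda)).$$

The last equality holds because $a(s)\ge\lambda$ in the integral and $Y\ge1$.

On the other hand, (6.2) with $B=\theta$ and $K=\theta^2$ gives $\tau(\theta\lambda)=O(N(\lambda)V(\theta^2\lambda))$. Thus $V(\lambda/\theta)=o(V(\theta^2\lambda))$ for every $\theta>1$, that is, $V\in RV_\infty$.

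Now let $y>1$ and apply (6.5) with $B=1$ and $K=y$. Its right-hand side tends to $0$ for every $\theta>1$. So $\Psi(\tau(\lambda),y\lambda)\to1$, which means that $H^\lambda(y)\to U_1(y)>0$. By the characterization theorem, $H$ is regularly varying. Its index is $1-\beta$, because $H(\lambda)\asymp\lambda/N(\lambda)$. □

**Proposition 7.2 (The regular case).** *If $0$ is in the support of $Y$, then $(\mathrm R_{\beta,\rho})$ holds for some $\rho\in(0,\infty)$.*

**Proof.** Put

$$\tau^\lambda(b)=\frac{\tau(b\lambda)}{\tau(\lambda)},\qquad V^\lambda(y)=\frac{N(\lambda)V(\lambda y)}{\tau(\lambda)}.$$

We show that $(\tau^\lambda,V^\lambda,H^\lambda)$ has exactly one limit point.

1. Fix $b>0$, and take $\varepsilon>0$ with $C_1\varepsilon^\beta<1\wedge b^\beta$. By (7.1),

$$\tau(b\lambda)\ge\mu_{\tau(b\lambda)}([0,\varepsilon\lambda])\asymp N(\lambda)V(\varepsilon\lambda).$$

Since $P(bY<\varepsilon)>0$, (6.2) gives the reverse bound up to a constant. The same holds with $1$ in place of $b$. Hence

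$$\tau(b\lambda)\asymp N(\lambda)V(\varepsilon\lambda)\asymp\tau(\lambda).$$

Thus $\tau^\lambda(b)\asymp1$ for each $b>0$. Replacing $\lambda$ by $\lambda y/\varepsilon$ in the second relation, we also get $V^\lambda(y)\asymp1$ for each $y>0$.

By Helly's theorem, every sequence $\lambda\to\infty$ has a subsequence along which (7.2) holds, $d\tau^\lambda\to d\tau^*$ and $dV^\lambda\to dV^*$ vaguely on $[0,\infty)$. The distribution functions $\tau^*$ and $V^*$ are finite and positive on $(0,\infty)$.

Subadditivity of $\ell$ gives $N(\lambda)\le\{1+1/\tau^\lambda(b)\}N(b\lambda)$. So $\limsup_\lambda\tau^\lambda(b)\le b^\beta/(1-b^\beta)$ for $b<1$, and $d\tau^*$ has no atom at $0$.

2. Let $g$ be continuous with compact support in $[0,\infty)$. Lemma 3.2 reads

$$\frac1{\tau(\lambda)}\int_0^{\tau(b\lambda)}Eg(X(s)/\lambda)\,ds=\int g(y)h^\lambda(b,y)\,dV^\lambda(y).$$

By (6.1), $Eg(X(s)/\lambda)-Eg(a(s)Y/\lambda)\to0$ uniformly in $s\le\tau(b\lambda)$. Since $\{s:a(s)<v\lambda\}=[0,\tau(v\lambda))$, the left-hand side equals $\int_{[0,b)}Eg(vY)\,d\tau^\lambda(v)+o(1)$. For every continuity point $b$ of $\tau^*$, we thus obtain the identity of measures

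$$\int_{(0,b]}P(vY\in dy)\,d\tau^*(v)=h^*(b,y)\,dV^*(y)\qquad\text{on }[0,\infty). \tag{7.3}$$

3. We identify $\tau^*$ by letting $y\downarrow0$. Put $F(y)=P(Y\le y)$ and $f_y(v)=F(y/v)/V^*(y)$. Evaluate (7.3) on $[0,y]$. For continuity points $0<b<b'$ of $\tau^*$, we get

$$\int_{(b,b']}f_y(v)\,d\tau^*(v)\to b'^\beta-b^\beta\qquad(y\downarrow0). \tag{7.4}$$

In particular, $\tau^*$ is strictly increasing. Each $f_y$ is non-increasing, so (7.4) also shows that, for each $v>0$, $f_y(v)$ stays bounded away from $0$ and $\infty$ as $y\downarrow0$.

By Helly's theorem, every sequence $y\downarrow0$ has a subsequence along which $f_y$ converges pointwise to a positive non-increasing function $f$. By (7.4) and dominated convergence, $f\,d\tau^*=d(v^\beta)$. This determines $f$ almost everywhere, hence at all its continuity points. Therefore $f_y(v)\to f(v)$ as $y\downarrow0$, for all but countably many $v$.

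By the characterization theorem, $x\mapsto F(1/x)$ belongs to $RV_{-\gamma}$ for some $\gamma\in[0,\infty)$, and $f(v)$ is a constant multiple of $v^{-\gamma}$. So $\tau^*(v)$ is a constant multiple of $v^{\beta+\gamma}$. Since $\tau^\lambda(1)=1$,

$$\tau^*(v)=v^{\beta+\gamma}.$$

The index $\gamma$ depends only on $F$. Thus the left-hand side of (7.3) does not depend on the subsequence chosen in step 1.

4. We identify $V^*$ by letting $b\to\infty$. Since $b^{-\beta}h^*(b,\cdot)\to1$ locally uniformly, $dV^*$ is the vague limit of $b^{-\beta}$ times the left-hand side of (7.3). So $V^*$ does not depend on the subsequence, and $V^\lambda\to V^*$ at continuity points as $\lambda\to\infty$. By the characterization theorem, $V\in RV_\rho$ for some finite $\rho$, and $V^*(y)$ is a positive multiple of $y^\rho$. Lemma 6.1 excludes $\rho=0$.

Hence $dV^*$ has full support. So (7.3) with $b=1$ determines the continuous function $h^*(1,\cdot)=1-U_1/H^*$, and with it $H^*$. Therefore $H^\lambda\to H^*$ as $\lambda\to\infty$, and $H$ is regularly varying. Its index is $1-\beta$, because $H(\lambda)\asymp\lambda/N(\lambda)$. □

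**Proof of Theorem 2.5.** Propositions 7.1 and 7.2 give $(\mathrm R_{\beta,\rho})$. By Theorem 2.3 or 2.4, $X(t)/u^{-1}(t)$ then has a non-zero limit law as well. By convergence of types, $a(t)/u^{-1}(t)$ tends to some $C\in(0,\infty)$, and that limit law is the law of $CY$. □

**Proof of Corollary 2.6.** Sufficiency is Theorem 2.3. Conversely, let $Z$ be the limit process, so that $Z(0+)=Z(0)=0$. After multiplying $v$ by a constant, we may assume that $Z$ is almost surely continuous at time $1$ and that $P(Z(1)>0)>0$. Since $X$ is locally bounded, $v(\lambda)\to\infty$.

We claim that $v(n+1)/v(n)\to1$. Otherwise this ratio or its reciprocal tends to some $\theta\in[0,1)$ along a subsequence. Comparing the two scalings shows that $Z(t)$ and $Z(\theta t)$ have the same law for all but countably many $t$, hence for all $t$ by right-continuity. Iteration gives $Z(1)=0$ almost surely, a contradiction.

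Put $a(t)=\min\{n\in\mathbb N:v(n)\ge t\}$. Then $a(t)\to\infty$ and $t/v(a(t))\to1$, so $X(t)/a(t)\to Z(1)$ in law. Theorem 2.5 yields $(\mathrm R_{\beta,\rho})$. If $\rho=\infty$, Theorem 2.4 shows that $Z(t)$ has the law of $Z(1)$ for all $t>0$, contrary to $Z(0+)=0$. So $\rho<\infty$.

Finally, by convergence of types, $u^{-1}(v(\lambda))/\lambda$ has a finite positive limit. Hence $v\sim Cu$ for some $C>0$, and (2.1) identifies $Z$ as $Z_{\beta,\rho}(C\,\cdot)$. □
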